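\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Walls and boundaries at multiple points]{Coefficient asymptotics at multiple points:\\ walls, boundaries and uniform estimates}
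\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(z)=\sum_r a_rz^r$ be a meromorphic generating function whose singular variety is locally a union of smooth sheets. Pemantle and Wilson found asymptotics for $a_r$ in directions interior to the normal cone of such a multiple point, under several separate sets of geometric hypotheses.

We prove a single theorem for any number of sheets in any position. Under a Hessian condition, it gives a complete expansion in each direction of the closed cone, on walls and faces of every codimension, and in the window of width $|r|^{1/2}$ around that direction. For real, strictly convex sheets we give one formula with relative error $O(|r|^{-1/2})$ on a full neighborhood of the cone. We also show that nonnegativity of the coefficients forces the Hessian condition in the interior at transverse points, and that the conjectured exponential rate at multiple points can fail.
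\end{abstract}

\maketitle

\section{Introduction}

In \cite{PW2}, Pemantle and Wilson studied the coefficients of a meromorphic function $F(z)=\sum_r a_rz^r$ of $d+1$ variables whose dominant singularity $z^*$ is a \emph{multiple point}, where $n+1$ smooth sheets of poles meet. Two typical sources of such points are the following.
\begin{enumerate}
\item The functions
\[
F(z)=\frac{e^{z_1+\dots+z_{d+1}}}{\prod_j\bigl(1-\sum_i\rho_{ij}z_i\bigr)}
\]
generate partition functions of closed queueing networks \cite{BM}.
\item The functions $F=G/\prod_j(1-P_j)$, where the polynomials $P_j$ have nonnegative coefficients, count concatenations of sequences of several kinds. Their sheets are usually curved and may be tangent.
\end{enumerate}

The normals to the sheets span a cone $\K$. The five theorems of \cite{PW2} describe $a_r$ when $r$ lies well inside $\K$ and the normals are independent, or span the whole space, or all coincide. The boundary of $\K$ is treated only in the simplest transverse cases. That article asks for asymptotics ``in the gaps'', where the direction of $r$ approaches the boundary of $\K$ or an interior wall. It asks whether the relevant Hessian can degenerate when $a_r\ge0$. It also conjectures that $\log|a_r|=-r\cdot\log|z^*|+o(|r|)$ throughout $\K$. We address all three questions.

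Section~\ref{sec:prelim} sets up the local data. The theorems are stated, with examples, in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:future} records what remains undone.

\subsection*{Earlier work and method}

The integrals needed in \cite{PW2} were analyzed in \cite{PW10}, for isolated stationary points in the interior of a domain or on the boundary of a half-space. Raichev and Wilson \cite{RW} computed all terms of the expansion at transverse points in interior directions. Baryshnikov and Pemantle \cite{BP} used hyperbolicity to dispense with strict minimality. The book \cite{PWM} gives an account of these developments.

Less is known in the gaps. Lladser \cite{Lla} obtained uniform formulae at smooth points in two variables. The work closest to ours is that of Baryshnikov, Melczer and Pemantle \cite{BMP4}. For products of real \emph{linear} factors, they determine the transition in a window of width $|r|^{1/2}$ around an ordinary boundary direction, and they note that the general non-generic direction remains to be understood. Kroitor and Melczer \cite{KM} evaluate a related family of singular saddle point integrals coming from lattice walks. For the functions in (1), Casale \cite{Cas} derives asymptotics from an integral over a simplex. We know of no earlier result that covers curved or tangent sheets on faces of arbitrary codimension, or that gives a relative error bound uniform across all transitions at a multiple point.

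As in \cite{PW2}, we introduce one auxiliary variable for each sheet and obtain a Fourier--Laplace integral whose stationary set is a polytope. The difficulty is that this polytope may meet the corners of the domain in an arbitrary way. We integrate by parts along vector fields tangent to the boundary, one dyadic scale at a time. The tools are standard, and integrals of a similar shape underlie the intersecting Lagrangian distributions of Melrose and Uhlmann \cite{MU}. The relative error bound comes from a separate argument, a doubling inequality on the simplex.

\begin{example}[an edge of the cone]\label{eg:planes}
Let
\[
F(z)=\prod_{j=1}^3\Bigl(1-\frac{z_1+z_2+z_3+z_j}{4}\Bigr)^{-1}.
\]
At $(1,1,1)$ the cone $\K$ is spanned by $(2,1,1)$, $(1,2,1)$ and $(1,1,2)$. The coefficients tend to $16$ along rays inside $\K$ and to $8$ along rays inside a facet. On an edge, Theorem~\ref{thm:simple} gives
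\[
a_{2k,k,k}=\frac{8}{\pi}\arccos\frac13+O(k^{-1/2}).
\]
There is an independent check. One has $a_r=16\Pr(X_i\le r_i \text{ for } i\le 3)$, where $(X_1,\dots,X_4)$ is multinomial with $|r|+2$ trials and equal probabilities, and $X_2,X_3$ have correlation $-1/3$.
\end{example}

The table summarizes our results. In it, $p$ is the dimension of the set of ways of writing $r$ as a nonnegative combination of the normals.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Theorem} & \textbf{Setting} & \textbf{Conclusion}\\
\hline\hline
\ref{thm:simple} & $d+1$ transverse convex sheets & a Gaussian probability on each face\\ \hline
\ref{thm:main} & any sheets, admissible direction & full expansion from $|r|^{(n+p-d)/2}$\\ \hline
\ref{thm:uniform} & convex sheets, all $r$ near $\K$ & uniform relative error $O(|r|^{-1/2})$\\ \hline
\ref{thm:positive} & $a_r\ge0$ & interior Hessians are nonsingular\\ \hline
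\end{tabular}
\end{center}

\section{Definitions and notation}\label{sec:prelim}

We write $|\cdot|$ for the $\ell^1$ norm of a vector, $\|\cdot\|$ for its Euclidean norm, and $\one=(1,\dots,1)$. Throughout, $s=|r|$. A \emph{direction} is a vector $\delta\in\R_+^{d+1}$ with $|\delta|=1$. A hat deletes the last coordinate of a vector, or the last row and column of a matrix. Exponentials, products such as $ze^x$, and inequalities between vectors are taken coordinatewise. For a symmetric matrix $Q$ we put $Q(x)=x^TQx$. The simplex $\Delta=\{\alpha\in\R_+^{n+1}:|\alpha|=1\}$ carries the measure $d\alpha_1\cdots d\alpha_n$, of mass $1/n!$.

Fix $z^*$ with nonzero coordinates, and let $\D$ and $\T$ be the open polydisk and the torus with radii $|z^*_i|$. \emph{We assume throughout that $F$ is analytic on $\D$ and meromorphic on an open set containing $\D\cup\T$.} Its polar set is denoted $\V$.

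\begin{definition}
A point $z\in\V\cap\T$ is a \emph{multiple point} if $F=\phi/(g_0\cdots g_n)$ near $z$, where $\phi$ and the $g_j$ are analytic, $g_j(z)=0$, $\nabla g_j(z)\ne0$, and no $g_j$ divides $\phi$. Repeated factors are allowed, as is the smooth case $n=0$.
\end{definition}

\begin{lemma}[Normal form]\label{lem:normal}
At a multiple point $z$ we may write, for $x$ near $0$,
\[
F(ze^x)=\frac{\psi(x)}{h_0(x)\cdots h_n(x)},\qquad h_j(x)=-\mu_j\cdot x-\tfrac12Q_j(x)+O(\|x\|^3),
\]
with $\psi$ and $h_j$ analytic, $h_j(x+u\one)=h_j(x)-u$, and $\re h_j(x)\ge0$ whenever $\re x\le0$. Each $\mu_j$ is a direction, $Q_j\one=0$, and $\re Q_j$ is positive semidefinite.
\end{lemma}

\begin{proof}
The function $g(x)=g_j(ze^x)$ has no small zero with $\re x<0$, since its zeros are poles of $F$. If $\one\cdot\nabla g(0)=0$, its zero set would contain a curve $-t\one+O(t^2)$, which is impossible. Hence $g(x+u\one)=0$ has a unique small solution $u=h_j(x)$. The translation rule follows, and $g/h_j$ is a unit.

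If $\re x\le0$ and $\re h_j(x)<0$, then $x+h_j(x)\one$ is a forbidden zero. This proves the inequality. Applied to imaginary $x$, it shows that $\mu_j$ is real and $\re Q_j\ge0$. Applied to real $x\le0$, it gives $\mu_j\ge0$. Differentiating the translation rule gives $|\mu_j|=1$ and $Q_j\one=0$.
\end{proof}

For $\alpha\in\R^{n+1}$ put $\alpha\mu=\sum\alpha_j\mu_j$, $Q_\alpha=\sum\alpha_jQ_j$ and $\alpha\cdot h=\sum\alpha_jh_j$. For $S\subseteq\{0,\dots,n\}$ let $W_S$ be the span of $\{\mu_j:j\in S\}$. The cone $\K(z)$ is the positive hull of the $\mu_j$, and $\K_0(z)$ is their convex hull.

\begin{definition}[Data attached to a direction]
For $\delta\in\K_0(z)$ let
\[
\A(\delta)=\{\alpha\in\R_+^{n+1}:\alpha\mu=\delta\}\subseteq\Delta,\qquad p=\dim\A(\delta).
\]
Let $J$ index the $\mu_j$ lying on the smallest face of $\K(z)$ that contains $\delta$, and put $W=W_J$. The measure $\sigma$ on $\A(\delta)$ is defined by disintegrating Lebesgue measure on $\R^J$ as $d\sigma\,dw$, where $w=\alpha\mu\in W$ and $dw$ is Euclidean measure. Put
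\[
U(z,\delta)=\bigcap_{\alpha\in\A(\delta)}W_{\supp\alpha}.
\]
We say that $\delta$ is \emph{off the walls} if $U(z,\delta)$ is the span of all the $\mu_j$.
\end{definition}

Every point of $\A(\delta)$ is supported in $J$, and some point has support exactly $J$. Therefore $p=\#J-\dim W$, and $J$, $W$, $p$ do not change when $\delta$ moves slightly within $U(z,\delta)\subseteq W$. Some linear form vanishes on $W$ and is positive on $\mu_j$ for all $j\notin J$. Consequently
\begin{equation}\label{eq:proper}
\|w+\beta\mu\|\ge c(\|w\|+|\beta|)\qquad(w\in W,\ \beta\in\R_+^{J^c}).
\end{equation}

\begin{definition}[Admissible directions and convex points]
A direction $\delta\in\K_0(z)$ is \emph{admissible} at $z$ if, for all $\alpha\in\A(\delta)$ and all $S\supseteq\supp\alpha$, the form $Q_\alpha$ is nondegenerate on $W_S^\perp$. This condition is empty when $W_S^\perp=0$.

The point $z$ is \emph{convex} if every $h_j$ is real for real $x$ and every $\wh Q_j$ is positive definite.
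\end{definition}

If every $\re\wh Q_j$ is positive definite, and in particular if $z$ is convex, then all directions in $\K_0(z)$ are admissible. Indeed, $\re Q_\alpha$ then has kernel $\R\one$, and $\one\notin W_S^\perp$.

Finally, suppose that $\re Q\ge0$ and that $Q$ is nondegenerate on a real subspace $V$. Let $y_V$ be the orthogonal projection of $y$ to $V$, and put
\[
\gamma_{Q|V}(y)=(2\pi)^{-\dim V/2}\det(Q|_V)^{-1/2}\exp\bigl(-\tfrac12\,y_V^T(Q|_V)^{-1}y_V\bigr),
\]
using principal square roots of the eigenvalues. This equals $1$ if $V=0$. It equals $(2\pi)^{-\dim V}\int_Ve^{-i\tau\cdot y-Q(\tau)/2}d\tau$ if $\re Q>0$ on $V$. We omit $V$ when it is the whole space.

\section{Main theorems, with examples}\label{sec:results}

We start with a special case whose statement needs little of this notation.

\begin{theorem}[$d+1$ transverse sheets; all faces]\label{thm:simple}
Suppose that $\V\cap\T=\{z^*\}$, that $z^*$ is a convex multiple point with $n=d$, and that the $\mu_j$ are linearly independent. Fix $\delta=\alpha\mu$ with $\alpha\in\Delta$. Let $Z$ be a centered Gaussian vector with covariance $Q_\alpha$, and let $\K_\delta=\{t\mu: t_j\ge0\text{ whenever }\alpha_j=0\}$. Then, for $r=s\delta+\sqrt s\,y$ with $y$ bounded,
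\[
a_r=(z^*)^{-r}\left(\frac{\psi(0)}{|\det(\mu_0,\dots,\mu_d)|}\,\Pr(y+Z\in\K_\delta)+O(s^{-1/2})\right).
\]
\end{theorem}

In the general theorem the sheets are arbitrary, and $\V\cap\T$ may be infinite.

\begin{theorem}[any multiple point; closed cone]\label{thm:main}
Suppose that every point of $\V\cap\T$ is a multiple point. Let $\delta_0$ be a direction, let $E=\{z\in\V\cap\T:\delta_0\in\K(z)\}$, and assume that $\delta_0$ is admissible at each $z\in E$. Then $E$ is finite, and for $r=s\delta+\sqrt s\,y$ and every $N$,
\begin{equation}\label{eq:main}
a_r=\sum_{z\in E}z^{-r}s^{(n+p-d)/2}\Bigl(\sum_{l<N}b_l(z,\delta,y)\,s^{-l/2}+O(s^{-N/2})\Bigr),
\end{equation}
where $n$ and $p$ depend on $z$. If $E$ is empty, then $(z^*)^ra_r=O(s^{-N})$. The $b_l$ are bounded, and the estimates uniform, for bounded $y$ and for directions $\delta$ near $\delta_0$ in $U=\bigcap_{z\in E}U(z,\delta_0)$. The leading coefficient is
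\begin{equation}\label{eq:b0}
b_0=\psi(0)\,\lim_{\eta\downarrow0}\int_{\A(\delta)}\int_{\R_+^{J^c}}\gamma_{(Q_\alpha+\eta I)|W^\perp}(y-\beta\mu)\,d\beta\,d\sigma(\alpha).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] One may put $\eta=0$ if $J^c$ is empty, or if $\re Q_\alpha>0$ on $W^\perp$ for all $\alpha\in\A(\delta)$.
\item[(ii)] If the $Q_j$ are real, the limit in \eqref{eq:b0} is positive.
\item[(iii)] If $\delta_0$ is off the walls at $z$, then $b_l(z,\delta,-y)=(-1)^lb_l(z,\delta,y)$. In particular the odd terms vanish when $y=0$.
\end{enumerate}
\end{theorem}

\begin{unremark}
The cases treated in \cite{PW2} arise as follows, with $E=\{z^*\}$ and $y=0$.

In Theorems 3.1(i), 3.3 and 3.6 there, the normals span $\R^{d+1}$ and $\delta$ is off the walls. Admissibility is then automatic, and $p=n-d$. In Theorem 3.9, $p=0$ and $\alpha$ is interior. The block matrix $M$ of that theorem is nonsingular exactly when $Q_\alpha$ is nondegenerate on $W^\perp$, which is admissibility. In Theorem 3.11 all normals coincide, $p=n$, and admissibility is the hypothesis $\det Q\ne0$ on $\Delta$. The boundary value in Theorem 3.1(ii) is recovered when the boundary curve has $Q_j\ne0$; Example~\ref{eg:third} shows that this proviso is needed. We do not reprove the exponentially small error terms of \cite{PW2}, which come from \cite{Pem}.

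The general constants in the arXiv version of \cite{PW2} exceed ours by a factor $n!$. The reason is that its Lemma~4.2 gives the simplex mass $1$ in place of $1/n!$. Example~\ref{eg:planes} confirms our normalization.
\end{unremark}

\begin{example}[three curves in the plane]
Let $d=1$ and $n=2$, at a convex point with $\wh\mu_j=c_j$ and $\wh Q_j=q_j$. Take the boundary direction $\delta=\mu_0$, and let $Z$ be standard normal. If $c_0<c_1\le c_2$, then $p=0$, the order of growth is $s^{1/2}$, and
\[
b_0=\psi(0)\,\frac{\mathbb E\,(y_1+\sqrt{q_0}\,Z)_+}{(c_1-c_0)(c_2-c_0)}.
\]
If instead $c_0=c_1<c_2$, so that two curves are tangent, then $p=1$, the order is $s$, and
\[
b_0=\frac{\psi(0)}{c_2-c_0}\int_0^1\Pr\bigl(y_1+\sqrt{(1-t)q_0+tq_1}\,Z>0\bigr)\,dt.
\]
\end{example}

Theorem~\ref{thm:main} treats one window at a time. Our next result covers all windows, the regions between them, and the adjacent region outside the cone, where $(z^*)^ra_r$ becomes exponentially small. For real $x$ near $0$, let $-\mu_j[x]$ and $-Q_j[x]$ be the gradient and Hessian of $h_j$ at $x$.

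\begin{theorem}[uniform relative asymptotics]\label{thm:uniform}
Suppose that $\V\cap\T=\{z^*\}$ and that $z^*$ is a convex multiple point. There is a neighborhood $\mathcal N$ of $\K_0(z^*)$ in the set of all directions with the following properties. For $\delta=r/s\in\mathcal N$, the function $\delta\cdot x$ has a unique maximizer $x$ among the real points near $0$ at which all $h_j\ge0$, and $x=0$ if $\delta\in\K_0$. Put
\[
Y=\sqrt s\,\bigl(\wh\delta-\alpha\wh\mu[x]\bigr),\qquad
\G(r)=\int_\Delta e^{-s\alpha\cdot h(x)}\,\gamma_{\wh Q_\alpha[x]}(Y)\,d\alpha .
\]
Then, uniformly for $r/s\in\mathcal N$,
\begin{gather}
a_r=(z^*e^x)^{-r}\,s^{n-d/2}\,\G(r)\,\bigl(\psi(x)+O(s^{-1/2})\bigr),\label{eq:uniform}\\
\G(r)\asymp\operatorname{vol}\{\alpha\in\Delta:\|Y\|+s\,\alpha\cdot h(x)\le1\}\ge cs^{-n}.\label{eq:vol}
\end{gather}
More precisely, there are polynomials $\pi_l(Y)$, with coefficients smooth in $(\alpha,x)$, such that for every $N$
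\begin{equation}\label{eq:uniformN}
(z^*e^x)^{r}s^{d/2-n}a_r=\sum_{l<N}s^{-l/2}\int_\Delta e^{-s\alpha\cdot h(x)}\gamma_{\wh Q_\alpha[x]}(Y)\,\pi_l(Y)\,d\alpha+O\bigl(s^{-N/2}\G(r)\bigr).
\end{equation}
\end{theorem}

\begin{example}[all positive directions]
Let $F=G/\prod_j(1-P_j)$, where $G$ is entire and has no positive zeros. Let each $P_j$ be a polynomial with nonnegative coefficients and no constant term, containing every linear monomial. This includes the queueing functions with all $\rho_{ij}>0$.

Given a direction $\delta>0$, maximize $\delta\cdot\log z$ over positive $z$ with all $P_j(z)\le1$. The maximizer $z^*$ is a multiple point, and $\delta\in\K(z^*)$ by the Lagrange conditions. It is the only pole on its torus, by the triangle inequality. It is convex because each $P_j(e^x)$ has positive definite Hessian. Thus finitely many instances of \eqref{eq:uniform} determine $a_r$, with relative error $O(s^{-1/2})$, on any compact set of positive directions. No genericity assumption is needed on the $P_j$ or on $r$.
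\end{example}

The next theorem answers the question on Hessians in \cite[Section~5]{PW2} at all interior points of the simplex, when the numerator does not vanish.

\begin{theorem}[nonnegative coefficients]\label{thm:positive}
Suppose that all $a_r\ge0$, that $z^*>0$, that $\V\cap\T=\{z^*\}$, and that $z^*$ is a multiple point with $\psi(0)\ne0$. Let $W$ be the span of all the $\mu_j$. Then $\re Q_\alpha$ is positive definite on $W^\perp$ for every $\alpha$ in the interior of $\Delta$. In particular, if the $\mu_j$ are linearly independent, as they are at a smooth point, then every direction in the relative interior of $\K(z^*)$ is admissible.
\end{theorem}

We end with two examples showing the limits of these results. In each, $F$ is meromorphic near the closed unit polydisk, its only pole there is $\one$, and $F(e^x)-1/(h_0h_1)$ is analytic at $0$. The functions are constructed, and the claims proved, at the end of Section~\ref{sec:proofs}.

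\begin{example}[one third in place of one half]\label{eg:third}
Let $d=1$, $\xi=x_1-x_2$, and
\[
h_0=-\tfrac13x_1-\tfrac23x_2+\xi^3+\xi^4,\qquad h_1=-\tfrac23x_1-\tfrac13x_2-\xi^2.
\]
The curves are transverse, and $a_r\to3$ along rays inside the cone. The boundary direction $\mu_0$ is not admissible. On it $a_{k,2k}\to1$, whereas the rule of taking half the interior value would give $3/2$.
\end{example}

\begin{example}[a drop in exponential rate]\label{eg:drop}
Let $d=7$, $\xi=(x_k-x_8)_{k\le7}$, and
\[
h_j=-\tfrac18\,\one\cdot x-\tfrac12q_j\,\xi\cdot\xi,\qquad q_0=e^{2\pi i/5},\quad q_1=e^{-2\pi i/5}.
\]
Here $\K$ is the diagonal ray, which is admissible, and $\psi(0)=1$. Nevertheless $a_{k\one}=O(e^{-ck})$ for some $c>0$. Thus the conjecture of \cite{PW2} fails at a strictly minimal multiple point with nonvanishing numerator. A drop of this kind at cone points was found in \cite{BMPlac}. By Theorem~\ref{thm:uniform}, the conjecture holds under the hypotheses of that theorem when $\psi(0)\ne0$.
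\end{example}

\section{Proofs}\label{sec:proofs}

The proof of Theorem~\ref{thm:main} has four steps. We bound the gradient of a phase from below, localize the Cauchy integral, rescale the integral over the orthant, and sum over dyadic scales. The remaining results rest on a residue formula for the homogeneous parts of $F$.

\subsection*{The gradient of the phase}

At a multiple point $z$ define, for $\alpha\in\R_+^{n+1}$ and small $\theta\in\R^{d+1}$,
\[
\Phi(\alpha,\theta)=-\alpha\cdot h(i\theta)-i\delta\cdot\theta,\qquad
\varrho=\bigl(\|\theta\|^2+\|\alpha\mu-\delta\|^2\bigr)^{1/2}.
\]
By Lemma~\ref{lem:normal}, $\re\Phi\le0$ and
\begin{equation}\label{eq:grad}
\nabla_\theta\Phi=i(\alpha\mu-\delta)-Q_\alpha\theta+O(|\alpha|\,\|\theta\|^2),\qquad
\partial_{\alpha_j}\Phi=i\mu_j\cdot\theta+O(\|\theta\|^2).
\end{equation}

\begin{lemma}[Tangential gradient bound]\label{lem:grad}
Let $\delta_0$ be admissible at $z$. There is $c>0$ such that
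\[
\|\nabla_\theta\Phi\|+\sum_j\frac{\alpha_j}{\alpha_j+\varrho}\,|\partial_{\alpha_j}\Phi|\ge c\varrho
\]
whenever $\alpha\ge0$, $|\alpha|\le2$, $\|\theta\|<c$, $\varrho>0$, $\delta\in U(z,\delta_0)$ and $\|\delta-\delta_0\|<c$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\theta\to0$ and $\delta\to\delta_0$ along which the left side is $o(\varrho)$. Since $\varrho$ is bounded, \eqref{eq:grad} gives $\alpha\mu-\delta\to0$, so $\varrho\to0$. Pass to a subsequence along which
\[
\alpha\to\alpha^*\in\A(\delta_0),\qquad\theta/\varrho\to\tau,\qquad(\alpha\mu-\delta)/\varrho\to\zeta,
\]
and each $\alpha_j/\varrho$ converges in $[0,\infty]$. Then $\|\tau\|^2+\|\zeta\|^2=1$.

Let $S$ be the set of $j$ for which $\alpha_j/\varrho$ has nonzero limit. It contains $\supp\alpha^*$, so $\delta\in U(z,\delta_0)\subseteq W_S$. As $\alpha_j=o(\varrho)$ for $j\notin S$, we obtain $\zeta\in W_S$. For $j\in S$ the weight $\alpha_j/(\alpha_j+\varrho)$ is bounded below, so \eqref{eq:grad} gives $\mu_j\cdot\tau=0$. Thus $\tau\in W_S^\perp$.

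Finally, \eqref{eq:grad} gives $Q_{\alpha^*}\tau=i\zeta$. Hence $\tau$ lies in the kernel of the restriction of the form $Q_{\alpha^*}$ to $W_S^\perp$. Admissibility forces $\tau=0$, and then $\zeta=0$, a contradiction.
\end{proof}

Now assume the hypotheses of Theorem~\ref{thm:main}. Let $z\in\V\cap\T$, and suppose that $ze^{i\theta}\in E$ with $\theta$ small. The sheets through $ze^{i\theta}$ have $h_j(i\theta)=0$ and normals $-\nabla h_j(i\theta)$. So, with $\delta=\delta_0$, some $\alpha\in\Delta$ satisfies $\nabla_\theta\Phi=0$ and $\alpha_j\partial_{\alpha_j}\Phi=0$ for all $j$. If $z\in E$, Lemma~\ref{lem:grad} gives $\theta=0$. If $z\notin E$, this contradicts \eqref{eq:grad}, because $\dist(\delta_0,\K(z))>0$. Every point of $\T$ therefore has a neighborhood containing no other point of $E$. By compactness, $E$ is finite.

\subsection*{Localization}

For $z\in E$, cover $\A(\delta_0)$ by finitely many open balls in $\{|\alpha|<2\}$. Choose each ball to be centered at some $\alpha^*\in\A(\delta_0)$ and so small that $\alpha_j>0$ on it for all $j\in\supp\alpha^*$. Fix a smooth function $\chi_1$, compactly supported in the union of these balls and equal to $1$ near $\A(\delta_0)$.

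\begin{proposition}[Reduction to a Fourier--Laplace integral]\label{prop:local}
For each $z\in E$ there is a smooth cutoff $\chi(\theta)$, equal to $1$ near $0$ and with support as small as desired, such that for all $N$
\[
a_r=\sum_{z\in E}z^{-r}I_z+O\bigl(|(z^*)^{-r}|\,s^{-N}\bigr),
\]
where
\[
I_z=\frac{s^{n+1}}{(2\pi)^{d+1}}\int_{\R_+^{n+1}}\int_{\R^{d+1}}\chi_1(\alpha)\chi(\theta)\psi(i\theta)\,e^{s\Phi(\alpha,\theta)-i\sqrt s\,y\cdot\theta}\,d\theta\,d\alpha .
\]
\end{proposition}

\begin{proof}
Take a finite smooth partition of unity on $\T$, subordinate to small neighborhoods as above. Each point of $E$ lies only in its own neighborhood, so its cutoff equals $1$ near that point. Apply Cauchy's formula on $e^{-\kappa}\T$ with $\kappa>0$. The piece centered at $z$ is
\[
z^{-r}(2\pi)^{-d-1}e^{\kappa s}\int\chi(\theta)F(ze^{i\theta-\kappa\one})e^{-ir\cdot\theta}\,d\theta.
\]
If $z\notin\V$, the limit of the integral as $\kappa\to0$ is a Fourier coefficient of a smooth function, hence $O(s^{-N})$.

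If $z\in\V$, then $h_j(i\theta-\kappa\one)=h_j(i\theta)+\kappa$ has positive real part, and so
\[
F(ze^{i\theta-\kappa\one})=\psi(i\theta-\kappa\one)\,s^{n+1}\int_{\R_+^{n+1}}e^{-s\alpha\cdot h(i\theta)-\kappa s|\alpha|}\,d\alpha.
\]
Put $\chi_1=0$ if $z\notin E$. On the support of $1-\chi_1$ we have $\|\alpha\mu-\delta_0\|\ge c(1+|\alpha|)$, since $|\alpha\mu|=|\alpha|$. Suppose that $\supp\chi$ is small and $r/s$ is near $\delta_0$. For these $\alpha$, the phase $-\alpha\cdot h(i\theta)-i(r/s)\cdot\theta$ has $\theta$-gradient at least $c'(1+|\alpha|)$ in norm. Its real part is nonpositive and its derivatives are $O(1+|\alpha|)$. Repeated integration by parts bounds the $\theta$-integral by $O((s(1+|\alpha|))^{-N})$, uniformly in $\kappa$. We may therefore insert $\chi_1$ with negligible error and let $\kappa\to0$.
\end{proof}

\subsection*{Rescaling the orthant}

Fix $z\in E$. From now on $\delta$ is a direction in $U$ near $\delta_0$, so that $\chi_1=1$ on $\A(\delta)$. All constants are independent of $\delta$.

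\begin{lemma}[Integrals near a fiber]\label{lem:poly}
Let $R\ge1$. Let $g(\alpha,\zeta,\eps)$ be smooth for $\alpha\ge0$, $|\alpha|\le2$, $\zeta\in\R^{d+1}$, $\eps\in[0,1]$, and vanish for $\|\zeta\|>R$. Then
\[
B(\eps)=\eps^{p-n-1}\int_{\R_+^{n+1}}\chi_1(\alpha)\,g\Bigl(\alpha,\frac{\alpha\mu-\delta}{\eps},\eps\Bigr)d\alpha
\]
extends smoothly to $[0,1]$, with $\|B\|_{C^l}\le C_lR^{l+n+1}\|g\|_{C^l}$ and
\[
B(0)=\int_{\A(\delta)}\int_W\int_{\R_+^{J^c}}g(\alpha,w+\beta\mu,0)\,d\beta\,dw\,d\sigma(\alpha).
\]
\end{lemma}

\begin{proof}
By a partition of unity, replace $\chi_1g$ by a function $\tilde g$ supported in one of the balls, with center $\alpha^*$. Since $\delta\in W_{\supp\alpha^*}$, there is $\alpha^\delta$ near $\alpha^*$, with the same support, such that $\alpha^\delta\mu=\delta$. Within the ball the orthant coincides with $\alpha^\delta+C$, where
\[
C=\{\nu:\nu_j\ge0\text{ for }j\notin\supp\alpha^*\}.
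\]
Cut $C$ by the coordinate hyperplanes and by the hyperplanes $(\nu\mu)_i=0$. Then triangulate the pieces into simplicial cones.

Consider one such cone, with generators $\nu^1,\dots,\nu^{n+1}$ ordered so that $\nu^i\mu=0$ exactly when $i\le m$. We have $m\le p$, because adding a small positive combination of $\nu^1,\dots,\nu^m$ to $\alpha^*$ gives a point of $\A(\delta_0)$. Each coordinate of $\nu\mu$ has constant sign on the cone, so
\[
\Bigl|\sum_{i>m}t_i\nu^i\mu\Bigr|=\sum_{i>m}t_i|\nu^i\mu|\ge c\sum_{i>m}t_i\qquad(t\ge0).
\]
After a linear substitution, this cone contributes to $B(\eps)$ the amount
\[
|\det(\nu^i)|\,\eps^{p-m}\int_{t\ge0}\tilde g\Bigl(\alpha^\delta+\sum_{i\le m}t_i\nu^i+\eps\sum_{i>m}t_i\nu^i,\ \sum_{i>m}t_i\nu^i\mu,\ \eps\Bigr)dt.
\]
On the support of the integrand, $t_i=O(1)$ for $i\le m$ and $t_i=O(R)$ for $i>m$. Differentiation under the integral sign gives smoothness and the stated bounds.

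To find $B(0)$, choose a linear right inverse $L:W\to\R^J$ of $\alpha\mapsto\alpha\mu$. Write $\alpha=a+\eps Lw+\eps\beta$, where $a\in\R^J$, $a\mu=\delta$, $w\in W$ and $\beta\in\R_+^{J^c}$. Then $d\alpha=\eps^{n+1-p}d\sigma(a)\,dw\,d\beta$ and $(\alpha\mu-\delta)/\eps=w+\beta\mu$. By \eqref{eq:proper} the integrand has bounded support. For $\sigma$-almost every $a$, the indicator of $a+\eps Lw\ge0$ tends to the indicator of $a\in\A(\delta)$. Dominated convergence finishes the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

Put $\eps=s^{-1/2}$, $\tau=\theta/\eps$ and $\zeta=(\alpha\mu-\delta)/\eps$. Let $\omega(\tau,\zeta)$ be smooth and even, equal to $1$ on the unit ball, and supported in the ball of radius $2$. Put $\omega_0=\omega$ and $\omega_k=\omega(2^{-k}\cdot)-\omega(2^{1-k}\cdot)$ for $k\ge1$. With an auxiliary parameter $\eta\in[0,1]$, define
\[
T_k(\eps)=\eps^{p-n-1}\int_{\R_+^{n+1}}\int_{\R^{d+1}}\omega_k(\tau,\zeta)\,\chi_1(\alpha)\chi(\eps\tau)\psi(i\eps\tau)\,e^{-iy\cdot\tau-\eta\|\tau\|^2/2}\,e^{\Phi(\alpha,\eps\tau)/\eps^2}\,d\tau\,d\alpha.
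\]
When $\eta=0$,
\begin{equation}\label{eq:sum}
I_z=(2\pi)^{-d-1}s^{(n+p-d)/2}\sum_{k\ge0}T_k(s^{-1/2}).
\end{equation}
We shall show that $\sum T_k$ is smooth on $[0,1]$. The following bounds are uniform in $\eta$, $\delta$ and bounded $y$.

\emph{Derivatives grow polynomially.} We have $\Phi(\alpha,\eps\tau)/\eps^2=i\tau\cdot\zeta+\sum_j\alpha_jq_j(\tau,\eps)$, where
\[
q_j(\tau,\eps)=-\eps^{-2}\bigl(h_j(i\eps\tau)+i\eps\mu_j\cdot\tau\bigr).
\]
For $\eps\tau\in\supp\chi$, the function $q_j$ is smooth up to $\eps=0$ and has nonpositive real part. Its derivatives are polynomially bounded in $\tau$, and $q_j(\tau,0)=-Q_j(\tau)/2$. Apply Lemma~\ref{lem:poly} with $R=2^{k+1}$, taking for $g$ the $\tau$-integral without the factor $\chi_1$. This gives
\begin{equation}\label{eq:growth}
\|T_k\|_{C^l[0,1]}\le C_l2^{C_lk}.
\end{equation}

\emph{Values decay rapidly.} Let $k\ge1$, $\eps>0$ and $\rho=2^k\eps$. On the support of the integrand, $\rho/2\le\varrho\le2\rho$, and in particular $\rho$ is bounded. Let $X$ range over the vector fields
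\[
\rho\,\partial_{\theta_i},\qquad\frac{\alpha_j}{\alpha_j+\rho}\,\rho\,\partial_{\alpha_j},
\]
and put $f_X=X\Phi/\rho^2$. By \eqref{eq:grad}, the first derivatives of $\Phi$ are $O(\rho)$ on this support, and the higher ones are bounded. Hence the $f_X$ and the weights $\alpha_j/(\alpha_j+\rho)$ are bounded there, together with all their derivatives in the variables $(\theta/\rho,\alpha/\rho)$. By Lemma~\ref{lem:grad}, $\sum|f_X|^2\ge c$. The operator
\[
\mathcal L=4^{-k}\Bigl(\sum_X|f_X|^2\Bigr)^{-1}\sum_X\overline{f_X}\,X
\]
fixes $e^{\Phi/\eps^2}$.

Integrate by parts $N$ times using $\mathcal L$. There are no boundary terms, since the coefficient of $\partial_{\alpha_j}$ vanishes at $\alpha_j=0$. Each derivative $\rho\partial_\theta=2^k\partial_\tau$ or $\rho\partial_\alpha$ of the amplitude costs at most a constant times $2^k$. The new integrand is therefore $O(2^{-Nk})$. Lemma~\ref{lem:poly}, applied to a bump function, shows that the support has $d\tau\,d\alpha$-measure $O(\eps^{n+1-p}2^{(n+d+2)k})$. As $N$ is arbitrary,
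\begin{equation}\label{eq:decay}
\|T_k\|_\infty\le C_N2^{-Nk}\quad\text{for every }N.
\end{equation}

\emph{Summation.} For $g\in C^{l+1}[0,1]$ and $0<\lambda\le1$, Taylor's formula on intervals of length $\lambda$ gives
\[
\|g^{(l)}\|_\infty\le C'_l\bigl(\lambda^{-l}\|g\|_\infty+\lambda\|g^{(l+1)}\|_\infty\bigr).
\]
Take $g=T_k$ and $\lambda=2^{-(C_{l+1}+1)k}$, with $C_{l+1}$ as in \eqref{eq:growth}, and take $N$ large in \eqref{eq:decay}. We obtain $\|T_k^{(l)}\|_\infty=O(2^{-k})$ for each $l$. So $\sum T_k$ converges in $C^\infty[0,1]$. Taylor's theorem at $\eps=0$, with \eqref{eq:sum} and Proposition~\ref{prop:local}, proves \eqref{eq:main}.

\emph{The leading coefficient.} The series $\sum T_k(0)$ converges uniformly in $\eta$, so its sum is continuous at $\eta=0$. By Lemma~\ref{lem:poly}, its $k$th partial sum is
\[
\psi(0)\int_{\A(\delta)}\int_W\int_{\R_+^{J^c}}\int_{\R^{d+1}}\omega(2^{-k}\tau,2^{-k}\zeta)\,e^{i\tau\cdot(\zeta-y)-(Q_\alpha+\eta I)(\tau)/2}\,d\tau\,d\beta\,dw\,d\sigma,
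\]
where $\zeta=w+\beta\mu$. For fixed $\eta>0$, the inner integral decreases rapidly in $\zeta$, uniformly in $k$, and tends to $(2\pi)^{d+1}\gamma_{Q_\alpha+\eta I}(y-\zeta)$. By \eqref{eq:proper} we may pass to the limit. Since $\int_W\gamma_Q(v-w)\,dw=\gamma_{Q|W^\perp}(v)$ when $\re Q>0$, formula \eqref{eq:b0} follows.

Admissibility with $S=J$, together with continuity, shows that $Q_\alpha$ is nondegenerate on $W^\perp$ for all $\alpha\in\A(\delta)$. This gives (i) when $J^c$ is empty. The other case of (i) follows from \eqref{eq:proper} and dominated convergence. If $Q_\alpha$ is real, it is semidefinite and nondegenerate on $W^\perp$, hence positive definite there. This gives (ii).

For (iii), note that off the walls $W_{\supp\alpha^*}=W$ contains every $\mu_j$. In the ball centered at $\alpha^*$ write $\alpha=a+\eps L\zeta$, where $a\mu=\delta$, $\zeta\in W$, and the right inverse $L$ takes values in $\R^{\supp\alpha^*}$. The constraint $\alpha\ge0$ now involves only $a$, and the Jacobian cancels $\eps^{p-n-1}$. The resulting formula for $T_k$ is smooth across $\eps=0$. It is invariant under $(\eps,\tau,\zeta,y)\mapsto(-\eps,-\tau,-\zeta,-y)$. Comparing Taylor coefficients gives (iii). \qed

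\subsection*{Proof of Theorem~\ref{thm:simple}}

Here $\A(\delta)=\{\alpha\}$, $p=0$, and $\delta$ is admissible. The map $t\mapsto t\mu$ carries $\R^J\times\R_+^{J^c}$ onto $\K_\delta$, with Jacobian $|\det(\mu_0,\dots,\mu_d)|$. So the integral in \eqref{eq:b0} equals $|\det(\mu_0,\dots,\mu_d)|^{-1}\int_{\K_\delta}\gamma_{Q_\alpha+\eta I}(y-\zeta)\,d\zeta$. The cone $\K_\delta$ is invariant under translation by $W$, and $Q_\alpha>0$ on $W^\perp$. Hence the last integral tends to $\Pr(y+Z\in\K_\delta)$ as $\eta\to0$. \qed

\subsection*{The homogeneous parts of $F$}

For the rest of the section $\V\cap\T=\{z^*\}$, and we rescale so that $z^*=\one$. Let $F_s(z)=\sum_{|r|=s}a_rz^r$. By homogeneity, for every real $x$,
\begin{equation}\label{eq:inversion}
a_re^{r\cdot x}=(2\pi)^{-d}\int_{[-\pi,\pi]^d}F_s\bigl(e^{x+i(\theta,0)}\bigr)e^{-i\wh r\cdot\theta}\,d\theta.
\end{equation}
The next lemma is a symmetric form of the residue sum formula in \cite[Section~4]{PW2}. It uses the Hermite--Genocchi formula \cite[Chapter~4]{DL}: the divided difference of an analytic function $g$ at nodes $u_0,\dots,u_n$ in a disk, repeated or not, equals $\int_\Delta g^{(n)}(\alpha\cdot u)\,d\alpha$.

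\begin{lemma}[Residue formula]\label{lem:slice}
There is $c>0$ such that, uniformly for complex $x$ near $0$,
\[
F_s(e^x)=s^n\int_\Delta e^{-s\alpha\cdot h(x)}\psi_s(\alpha,x)\,d\alpha+O(e^{-cs}),
\]
where $\psi_s(\alpha,x)$ is the value of $(1-s^{-1}\one\cdot\nabla)^n\psi$ at $x+(\alpha\cdot h(x))\one$. If $\theta\in[-\pi,\pi]^d$ is bounded away from $0$, then $F_s(e^{x+i(\theta,0)})$ is uniformly exponentially small for all sufficiently small $x$.
\end{lemma}

\begin{proof}
The number $F_s(e^x)$ is the coefficient of $w^s$ in $F(we^x)$. For small $c$, the only pole of $F(w\one)$ in $|w|\le e^c$ is $w=1$. For $x$ near $0$, the function $F(we^x)$ is therefore uniformly bounded on $|w|=e^c$, and its poles inside lie among the points $w=e^{h_j(x)}$. Expand the Cauchy contour to this circle and put $w=e^{-u}$. Up to $O(e^{-cs})$, we find that $F_s(e^x)$ is the sum of the residues near $u=0$ of
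\[
\frac{e^{su}\psi(x-u\one)}{\prod_j(u+h_j(x))}.
\]
This sum is the divided difference of the numerator at the nodes $-h_j(x)$, which gives the first claim.

For $\theta\ne0$ the disk $\{we^{i(\theta,0)}:|w|\le1\}$ misses $\V$. Compactness and Cauchy's estimate give the second claim.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:uniform}}

\emph{The maximizer.} Write $x=(\xi,0)+u\one$ and $\lambda_j(\xi)=-h_j(\xi,0)$. Then $\delta\cdot x=\wh\delta\cdot\xi+u$, and the constraints say that $u\le-\lambda(\xi)$, where $\lambda=\max_j\lambda_j$. On a small closed ball the $\lambda_j$ are uniformly convex, so
\[
\wh\delta\cdot\xi-\lambda(\xi)\le\dist(\delta,\K_0)\,\|\xi\|-c\|\xi\|^2.
\]
The left side is strictly concave and vanishes at $0$. Its maximizer is thus unique, and has norm at most $\dist(\delta,\K_0)/c$. For small $\mathcal N$ it is interior to the ball. There $\wh\delta$ is a subgradient of $\lambda$, that is, a convex combination of the gradients of those $\lambda_j$ that equal $\lambda$. In other words, some $\alpha^0\in\Delta$ satisfies
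\begin{equation}\label{eq:kkt}
\alpha^0\cdot h(x)=0,\qquad \alpha^0\wh\mu[x]=\wh\delta.
\end{equation}

\emph{A doubling inequality.} Put $\Lambda(\alpha)=\|Y\|+s\,\alpha\cdot h(x)\ge0$, and let $v(R)$ be the volume of $\{\alpha\in\Delta:\Lambda\le R\}$. By \eqref{eq:kkt},
\[
\Lambda\bigl(\alpha^0+t(\alpha-\alpha^0)\bigr)=t\Lambda(\alpha)\qquad(0\le t\le1).
\]
Since $\Delta$ is convex, it follows that $v(R)\le R^nv(1)$ for $R\ge1$. Summing over dyadic values of $R$ gives
\begin{equation}\label{eq:doubling}
\int_\Delta(1+\Lambda)^{-n-1}d\alpha\le Cv(1).
\end{equation}
The integrand of $\G(r)$ is positive, is bounded below on $\{\Lambda\le1\}$, and is $O((1+\Lambda)^{-n-1})$. Hence $\G(r)\asymp v(1)$. Also $\Lambda\le Cs$ on $\Delta$, so $1/n!=v(Cs)\le(Cs)^nv(1)$. This proves \eqref{eq:vol}.

\emph{The expansion.} Choose a cutoff $\chi$, equal to $1$ near $0$, on whose support
\[
\re h_j(x+i(\theta,0))\ge h_j(x)+c\|\theta\|^2
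\]
for all $j$ and all small real $x$. This is possible because the point is convex. Shrink $\mathcal N$ so that both parts of Lemma~\ref{lem:slice} apply. Substituting that lemma in \eqref{eq:inversion}, with $\eps=s^{-1/2}$ and $\theta=\eps\tau$, gives
\[
a_re^{r\cdot x}=s^{n-d/2}\int_\Delta e^{-s\alpha\cdot h(x)}\,(2\pi)^{-d}\int_{\R^d}A(\tau,\eps)e^{-i\tau\cdot Y}d\tau\,d\alpha+O(e^{-cs}),
\]
where, with $x'=x+i\eps(\tau,0)$,
\[
A(\tau,\eps)=\chi(\eps\tau)\,\psi_s(\alpha,x')\exp\Bigl(-\eps^{-2}\bigl(\alpha\cdot h(x')-\alpha\cdot h(x)+i\eps\,\alpha\wh\mu[x]\cdot\tau\bigr)\Bigr).
\]
The function $A$ is smooth up to $\eps=0$. Each of its derivatives in $(\tau,\eps)$ is bounded by a polynomial in $\|\tau\|$ times $e^{-c\|\tau\|^2}$, uniformly in $\alpha$ and $x$. Its Taylor coefficients at $\eps=0$ are polynomials in $\tau$ times $\exp(-\frac12\tau^T\wh Q_\alpha[x]\tau)$. Their Fourier transforms supply the terms of \eqref{eq:uniformN}, with $\pi_0=\psi(x+(\alpha\cdot h(x))\one)$.

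The $N$th Taylor remainder is $O(\eps^N)$ in every Schwartz seminorm. Its Fourier transform, multiplied by $e^{-s\alpha\cdot h(x)}$, is therefore $O(\eps^N(1+\Lambda)^{-n-1})$. By \eqref{eq:doubling} this integrates to $O(\eps^N\G(r))$. The error $O(e^{-cs})$ is absorbed by \eqref{eq:vol}. This proves \eqref{eq:uniformN}.

Finally $\pi_0-\psi(x)=O(\alpha\cdot h(x))=O(\Lambda/s)$. By \eqref{eq:doubling} again, replacing $\pi_0$ by $\psi(x)$ costs $O(\G(r)/s)$. The case $N=1$ now gives \eqref{eq:uniform}. \qed

\subsection*{Proof of Theorem~\ref{thm:positive}}

Each $\re Q_j$ is semidefinite. If the conclusion fails, there is therefore a real $\theta\ne0$ in $W^\perp$ with $\re Q_j(\theta)=0$ for all $j$. None of the functions $t\mapsto h_j(it\theta)$ vanishes identically, since $\V\cap\T=\{\one\}$. Let $k\ge2$ be the least of their orders of vanishing, and write $-h_j(it\theta)=c_jt^k+O(t^{k+1})$. The $c_j$ are not all zero. If $k=2$, then $c_j=-Q_j(\theta)/2$ is purely imaginary.

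By Lemma~\ref{lem:slice}, $F_s(\one)\sim\psi(0)s^n/n!$, and for real $t$,
\[
\frac{F_s(e^{its^{-1/k}\theta})}{F_s(\one)}\longrightarrow\varphi(t)=n!\int_\Delta\exp\Bigl(t^k\sum_j\alpha_jc_j\Bigr)d\alpha .
\]
The left side is a characteristic function, because $a_r\ge0$. By L\'evy's continuity theorem, the entire function $\varphi$ is the characteristic function of a random variable $X$, and $\varphi''(0)=-\mathbb EX^2$.

We now argue as in the easy case of Marcinkiewicz's theorem (see \cite{Luk}). The formula for $\varphi$ shows that $\varphi''(0)$ is zero if $k\ge3$ and purely imaginary if $k=2$. In both cases $X=0$ almost surely, so $\varphi\equiv1$. Thus $\int_\Delta(\sum\alpha_jc_j)^l\,d\alpha=0$ for every $l\ge1$. This integral is $l!/(n+l)!$ times the coefficient of $u^l$ in $\prod_j(1-c_ju)^{-1}$. The product is therefore identically $1$, so every $c_j$ vanishes, a contradiction.

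If the $\mu_j$ are independent and $\delta$ is interior, then $\A(\delta)$ is a single interior point of $\Delta$. This gives the last assertion. \qed

\subsection*{Verification of Examples~\ref{eg:third} and~\ref{eg:drop}}

In both examples $h_j(x+u\one)=h_j(x)-u$. For small $x$ with $\re x\le0$ we have
\[
\re h_j(x)\ge c\bigl(\|\re x\|+\|\operatorname{Im}\xi\|^4\bigr).
\]
So $0$ is the only zero of $h_0h_1$ in this region.

Let $\mathcal B$ be a small closed ball about $0$, and let $\mathcal Z$ be the image under $\exp$ of the zero set of $h_0h_1$ in $\mathcal B$. The part of $\mathcal Z$ coming from $\partial\mathcal B$ is compact and misses the closed unit polydisk. It therefore misses a slightly larger open polydisk $\Omega$. The function $1/(h_0h_1)$ on $\Omega\cap\exp(\operatorname{int}\mathcal B)$ and the function $0$ on $\Omega\setminus\mathcal Z$ form data for the first Cousin problem. This problem is solvable on a polydisk \cite[Chapter~5]{Hor}. Hence there is a meromorphic $F$ on $\Omega$ that differs from each datum by an analytic function, as required.

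The analytic difference contributes no residues in Lemma~\ref{lem:slice}. So, for a small $\theta_0>0$,
\begin{equation}\label{eq:model}
a_r=\frac{s}{(2\pi)^d}\int_{\|\theta\|<\theta_0}\int_\Delta e^{-s\alpha\cdot h(i\theta,0)-i\wh r\cdot\theta}\,d\alpha\,d\theta+O(e^{-cs}).
\end{equation}

In Example~\ref{eg:third}, the interior value $3$ comes from Theorem~\ref{thm:main}. For $r=s\mu_0$, integrate \eqref{eq:model} in $\alpha$ and use $1/(h_1-h_0)=-3/(i\theta)+O(1)$. The $O(1)$ term contributes $o(1)$, by dominated convergence. Hence
\[
a_r=\frac3{2\pi}\int_{-\theta_0}^{\theta_0}\frac{e^{-s\theta^2}\sin(s\theta/3)-e^{-s\theta^4}\sin(s\theta^3)}{\theta}\,d\theta+o(1).
\]
The substitutions $u=s\theta/3$ and $u=s\theta^3$ turn the two terms into Dirichlet integrals with monotone damping factors tending to $1$. Their limits are $\pi$ and $\pi/3$, so $a_r\to1$.

In Example~\ref{eg:drop} with $r$ on the diagonal, the $\theta$-integral in \eqref{eq:model} is Gaussian. It may be extended to $\R^7$ with exponentially small error, giving
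\[
a_r=s(2\pi s)^{-7/2}\int_0^1\bigl((1-t)q_0+tq_1\bigr)^{-7/2}dt+O(e^{-cs}).
\]
The integral is a multiple of $q_1^{-5/2}-q_0^{-5/2}=e^{i\pi}-e^{-i\pi}=0$. \qed

\section{Further discussion}\label{sec:future}

\textbf{Inadmissible directions.} Example~\ref{eg:third} shows that cubic terms can alter the leading constant once admissibility fails. A classification of these cases would need scales other than $s^{-1/2}$, and we have not attempted it. Theorem~\ref{thm:positive} excludes degeneracy in the interior of $\Delta$ for nonnegative sequences, but says nothing about the boundary of $\Delta$.

\textbf{Cancellation.} Theorem~\ref{thm:main} holds for any numerator, but it does not identify the first nonzero $b_l$ when $b_0=0$. By Example~\ref{eg:drop}, all the $b_l$ may vanish on a ray. This is also why Theorem~\ref{thm:uniform} assumes real sheets: its relative error bound depends on the positivity of the integrand of $\G$. The function in Example~\ref{eg:drop} is meromorphic, and we do not know a rational function with the same behavior.

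\textbf{Other singularities.} Our representation of $F$ as a Laplace transform over an orthant uses the local factorization. At a cone point one would expect the orthant to be replaced by a cone that is not polyhedral. Analogues of Lemmas~\ref{lem:grad} and~\ref{lem:poly} for such cones would give transition asymptotics there as well.

\end{document}
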